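\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\mathcal H}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\av}[1]{\big[\!\big[#1\big]\!\big]}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Approximation without pseudoconvexity]{Smooth approximation on almost complex manifolds without pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
{\narrower\small\noindent
We prove that Demailly's smooth regularization theorem for quasi-plurisubharmonic functions holds on every almost complex manifold $(X,J)$, with the same sharp curvature term as in the integrable case. No compactness, taming or convexity is assumed.

In particular, every $J$-plurisubharmonic function is a decreasing limit of smooth functions with arbitrarily small loss of positivity on compact sets. There is no loss if $X$ carries a real-valued strictly plurisubharmonic function. The estimate is global if $X$ has a plurisubharmonic exhaustion, even a discontinuous one. The theorem of Harvey, Lawson and Pli\'s is the case where both conditions hold. An example shows that a smooth plurisubharmonic exhaustion alone does not remove the loss.\par}

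\bigskip
\centerline{\bf Table of Contents}
\medskip

\noindent 1. Introduction.\\
2. Lelong Numbers and Tangent Functions on Almost Complex Manifolds.\\
3. The Complex Hessian of the Poisson Regularization.\\
4. Smooth Approximation on Arbitrary Almost Complex Manifolds.\\
5. Strict and Global Approximation of Plurisubharmonic Functions.\\
Appendix A. A Weakly Pseudoconvex Counterexample.\\
Appendix B. Sharpness of the Curvature Term.

\head{1. Introduction.}

Let $(X,J)$ be a smooth connected almost complex manifold of complex dimension $n$. An upper semi-continuous function $u:X\to[-\infty,\infty)$, $u\not\equiv-\infty$, is {\bf $J$-plurisubharmonic} (psh) if it is subharmonic along all $J$-holomorphic curves. We use the following facts from [Pa] and [HL]. The psh functions are exactly the viscosity subsolutions of $\ddb u\ge0$. They are locally integrable, each equals its essential upper limit, and they correspond bijectively to the distributions with $\ddb u\geq 0$.

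A function is {\bf quasi-psh} if it is locally the sum of a psh function and a smooth one. It is {\bf strictly psh} if moreover $\ddb u$ dominates a continuous positive form. The {\bf Lelong number} of a quasi-psh function is
$$\nu(x)=\nu(u,x)=\lim_{r\to0}\ \frac{1}{\log r}\,\sup_{B(x,r)}u .$$
It vanishes wherever $u$ is finite.

Harvey, Lawson and Pli\'s [HLP1, Thm.\ 4.1] proved that if $X$ is $J$-pseudoconvex, i.e., has a smooth strictly psh exhaustion, then every psh function on $X$ is a decreasing limit of smooth strictly psh functions. (Complex dimension two is due to Pli\'s [Pl].) Here we determine what holds with no hypothesis on $X$.

For a real $(1,1)$-form $\beta$ and $V\in T^{1,0}X$ write $\beta(V)=-i\beta(V,\bar V)$. Fix a smooth hermitian form $\omega$. Its Chern connection $\nabla$ is the unique connection preserving $\omega$ and $J$ whose torsion has no $(1,1)$-part. Let $R$ be its curvature. We call a continuous real $(1,1)$-form $\alpha$ a {\bf curvature bound} if
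$$\langle R(V,\bar V)Z,Z\rangle+\alpha(V)|Z|^2\ \ge\ 0\qquad\text{for all } V,Z\in T^{1,0}X \text{ with } Z\perp V. \eqno(1.1)$$
Such forms always exist. Our main result is proved in \S4.

\st{THEOREM 4.1. (Smooth Approximation with Optimal Loss).} {\sl Let $(X,J,\omega)$ be any almost hermitian manifold, with curvature bound $\alpha$. Let $u$ be quasi-psh with $\ddb u\ge\gamma$, where $\gamma$ is a continuous real $(1,1)$-form. Then there are $u_j,\lambda_j\in C^\infty(X)$ with $u_j\downarrow u$ and $\lambda_j\downarrow\nu(u,\cdot)$ pointwise, such that on each compact set, for all large $j$,
$$\ddb u_j\ \ge\ \gamma-\tfrac12\lambda_j\alpha-\tfrac1j\,\omega .$$}

The Nijenhuis tensor adds no term to this estimate, and the constant $\frac12$ cannot be lowered (Appendix B).

For psh functions the Lelong term can be removed. The two halves of $J$-pseudoconvexity then play separate roles. Consider the following conditions, in which no continuity is required.

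\smallskip
(S) Each compact set has a neighborhood carrying a real-valued strictly psh function.

(E) There is a psh function $\rho$ on $X$ with $\{\rho<c\}\Subset X$ for all $c\in\mathbb R$.

\st{THEOREM 5.1. (Strict and Global Approximation).} {\sl Let $u$ be psh on $X$, and let $\beta$ be any continuous positive $(1,1)$-form. If {\rm(S)} holds, $\beta=0$ is also allowed.

{\rm(a)} There are $u_j\in C^\infty(X)$ with $u_j\downarrow u$ such that, on each compact set, $\ddb u_j>-\beta$ for all large $j$.

{\rm(b)} If {\rm(E)} holds, one can arrange that $\ddb u_j>-\beta$ on all of $X$ for all $j$.}

\medskip
Part (b) with $\beta=0$ contains [HLP1, Thm.\ 4.1]. Neither condition can be dropped. The conclusion of (a) with $\beta=0$ obviously implies (S). Forn\ae ss [F] found a domain in $\C^2$, where (S) is automatic, on which the conclusion of (b) fails for $\beta=0$. Finally, Appendix A gives a manifold with a smooth psh exhaustion, and a psh function on it which is not a pointwise limit of continuous psh functions, even near a compact set.

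For integrable $J$, Theorem 4.1 is due to Demailly ([D1] in the K\"ahler case, [D2] in the hermitian case), and averaging over an exponential map is his idea. Pali [Pa, \S5] proposed carrying this method over to almost complex manifolds, and raised the problem of controlling the loss of positivity there. Versions of Demailly's theorems for tamed almost complex four-manifolds are given in [TWZZ, App.\ C]; we do not use them. They include an attenuation of singularities, which we do not treat. The extension [HLP2] of Richberg's technique concerns functions that are already continuous and strict. Chen and Xiao [CX] recently constructed a complex threefold with a Lipschitz psh exhaustion but no $C^1$ one. The example of Appendix A has a smooth exhaustion, but it is not integrable, and we leave the corresponding integrable question open.

\st{Remark.} The proof uses neither the Dirichlet problem nor Richberg's theorem. We average $u$ over the exponential map of $\nabla$ against the Poisson kernel of a half-space. The Nijenhuis tensor produces an unbounded term in the complex hessian of the average. The slow decay of the kernel lets us absorb this term into a square. The remaining terms are evaluated on tangent functions, where the Bianchi identity cancels those of uncontrolled sign that involve torsion. Convex combinations then turn the resulting pointwise estimate into a uniform one.

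\head{2. Lelong Numbers and Tangent Functions on Almost Complex Manifolds.}

In \S\S2--3 we fix $u,\gamma,\alpha$ as in Theorem 4.1 and a compact set $K$. Constants, and the word ``uniformly'', refer to all $x\in K$, all unitary frames at $x$ and all unit vectors $V\in T^{1,0}_x$.

Our conventions are
\begin{gather*}
\tau(A,B)=\nabla_AB-\nabla_BA-[A,B],\qquad R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]},\\
\nabla^2\phi(A,B)=AB\phi-(\nabla_AB)\phi,
\end{gather*}
all extended complex multilinearly. Thus $\nabla^2\phi(B,A)=\nabla^2\phi(A,B)+d\phi(\tau(A,B))$. For $V,W$ of type $(1,0)$ we have $\tau(V,\bar W)=0$, so $\nabla_V\bar W=[V,\bar W]^{0,1}$ and
$$\partial\bar\partial\phi(V,\bar W)=\nabla^2\phi(V,\bar W)=\nabla^2\phi(\bar W,V).\eqno(2.1)$$
Write $\ch\phi(V)=\partial\bar\partial\phi(V,\bar V)=(\ddb\phi)(V)$.

A unitary frame at $x$ and the exponential map $\xi\mapsto\exp_x\xi$ of $\nabla$ give coordinates $z\in\C^n$ near $x$. We write $|\xi|=|z|$ and $\xi=Z+\bar Z$, where $Z=\sum z_j\partial/\partial z_j$. The letter $D$ denotes coordinate derivatives. For $A\in T_x\otimes\C$, let $\hat A$ be its parallel extension along the rays from $x$. It has the same type as $A$, and
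$$\hat A=A+O(|\xi|),\qquad\nabla\hat A=O(|\xi|).\eqno(2.2)$$
Consequently, with smooth coefficients in the error terms,
$$\nabla^2\phi(\hat A_1,\hat A_2)=D^2\phi(A_1,A_2)+O(|\xi|)\,D^2\phi+O(1)\,D\phi.\eqno(2.3)$$
If $A$ depends on $\xi$, then $\hat A$ is defined pointwise.

By (2.3), $|\xi|^2$ is uniformly strictly psh near $\xi=0$. Choose $c$ and a small $r_0$ so that $\tilde u=u+c|\xi|^2$ is psh on $\{|\xi|<2r_0\}$ for all $x\in K$. Put
$$M(r)=M_x(r)=\sup_{|\xi|\le r}\tilde u .$$

\st{Lemma 2.1.} {\sl If $r_0$ is small enough, the following hold.

{\rm(a)} $0\le M(r')-M(r)\le C\log(r'/r)$ for $0<r<r'\le r_0/2$.

{\rm(b)} The limit $\nu(x)$ exists and is upper semi-continuous in $x$. For each $t>0$, $M(tr)-M(r)\to\nu(x)\log t$ as $r\to0$.

{\rm(c)} For $r\le r_0/8$, the mean of $|\tilde u-M(r)|$ over $\{|\xi|<r\}$ is at most $C(M(4r)-M(r))$. In particular it is uniformly bounded.}

\st{Proof.} Let $h(r)=\log r-Ar$. (This is Chirka's function, see [IR], with the opposite sign of $A$.) For the radial vector $V=Z/|z|$, (2.3) gives
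$$\ch\big(h(|\xi|)\big)(\hat V)\le \frac Cr-\frac A{4r}+CA,\qquad r=|\xi|.$$
Choose $A$ large and then $r_0$ small, so that this is negative and $h$ is increasing on $(0,r_0]$. Since $\tilde u$ is a viscosity subsolution, $\tilde u-ah(|\xi|)$ has no local maximum in $0<|\xi|<r_0$ when $a>0$. Comparison on annuli shows that $M$ is a nondecreasing convex function of $h$.

We have $M(r_0)\le C$, and $M(r_0/2)\ge-C$ because $u\in L^1_{\rm loc}$. This bounds the slopes and gives (a). As $h\to-\infty$ the slopes decrease to a limit, which equals $\lim M(r)/\log r=\nu(x)$. This gives the limits in (b). Moreover,
$$\nu(x)\le \frac{C-M_x(r)}{h(r_0)-h(r)},$$
and $M_x(r)\ge M_{x_0}(r/2)-cr^2$ for $x$ near $x_0$. Letting $x\to x_0$ and then $r\to0$ gives upper semi-continuity.

For (c), put $w(\eta)=\tilde u(r\eta)-M(4r)$. It is nonpositive on $\{|\eta|<4\}$ and subharmonic for the rescaled trace of $\ch$. This operator is uniformly elliptic, has coefficients bounded in $C^1$, and has no term of order zero. The weak Harnack inequality [GT, Thm.\ 8.18], applied to the truncations $\max(w,-m)$, gives $\int_{|\eta|<1}|w|\le C\,|\sup_{|\eta|<1}w|$. This implies (c). \qed

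\medskip
Now fix $x$ and put $U_\delta(\eta)=u(\delta\eta)-M(\delta)$. By (a) and (c), these functions are bounded in $L^1_{\rm loc}(\C^n)$ as $\delta\to0$. Hence every sequence $\delta\to0$ has a subsequence along which $U_\delta$ converges as a distribution. Following [Ki], we call any such limit $U$ a {\bf tangent function}.

\st{Lemma 2.2.} {\sl A tangent function $U$ is psh on standard $\C^n$, and
$$U(t\eta)=U(\eta)+\nu(x)\log|t|\qquad(t\in\C^*).\eqno(2.4)$$
In particular $ZU=\nu(x)/2$. If $D^2U(V,\bar V)=0$ for a constant vector $V$ of type $(1,0)$, then $\partial_VU=\partial_{\bar V}U=0$.}

\st{Proof.} By (2.3), $\delta^2\,\ch u(\hat V)(\delta\eta)\to D^2U(V,\bar V)$ as distributions. The left side is at least $-C\delta^2$, so $U$ is psh. Lemma 2.1(b) gives $U\le\nu(x)\log|\eta|$ for $\eta\neq0$. So $t\mapsto U(t\eta)-\nu(x)\log|t|$ is subharmonic and bounded above on $\C^*$, hence constant.

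If $D^2U(V,\bar V)=0$, positivity gives $D^2U(V,\bar W)=0$ for all $W$ of type $(1,0)$. Then $\partial_VU$ is an entire function which is homogeneous of degree $-1$, so it vanishes. \qed

\head{3. The Complex Hessian of the Poisson Regularization.}

Let $f(s)=c_n(1+s)^{-n-1/2}$ and $k(\xi)=f(|\xi|^2)$, normalized by $\int k=1$. Put
$$k_\delta(\xi)=\delta^{-2n}k(\xi/\delta)=\frac{c_n\,\delta}{(\delta^2+|\xi|^2)^{n+1/2}} .$$
Fix a smooth radially nonincreasing function $\chi$, equal to $1$ near $0$ and supported in $\{|\xi|<r_0/32\}$. For a distribution $F$ set
$$\av F=a_\delta\int F\,\chi\, k_\delta\,d\xi,$$
where $a_\delta=1+O(\delta)$ is chosen so that $\av1=1$. Working in the coordinates centered at $x$, define
$$u_\delta(x)=\av u,\qquad \lambda_\delta(x)=\av{Du(\xi)}.$$
These do not depend on the frame. They are smooth near $K$, being integrals of $u$ against smooth kernels.

\st{Proposition 3.1.} {\sl The following hold for $x\in K$, unit $V\in T^{1,0}_x$, and $\delta\to0$.

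{\rm(i)} $u-C\le u_\delta\le C$, and $u_\delta(x)\to u(x)$.

{\rm(ii)} $|\lambda_\delta|\le C$, and $\lambda_\delta(x)\to\nu(x)$.

{\rm(iii)} $\ch u_\delta(V)\ge-C$, and $\liminf\ch u_\delta(V)\ge\gamma(V)-\frac12\nu(x)\alpha(V)$.}

\medskip
We need two lemmas. Say that a function $b(\xi)$, possibly depending on $\delta$, has {\bf order $m$} if
$$|D^ib|\le C_i(\delta+|\xi|)^{m-i}\qquad\text{for all } i\ge0,$$
uniformly. A smooth function which is independent of $\delta$ and is $O(|\xi|^m)$ has order $m$.

\st{Lemma 3.2.} {\sl Let $b$ have order $m$, and let $L$ be a homogeneous constant coefficient operator of order $j\in\{1,2\}$.

{\rm(a)} If $m>j$, then $\av{b\,Lu}\to0$ uniformly.

{\rm(b)} If $m=j$, then $\av{b\,Lu}$ is uniformly bounded.

{\rm(c)} Let $m=j$. Suppose that, along a sequence, $U_\delta\to U$ and $\delta^{-j}b(\delta\eta)\to b_0(\eta)$ in $C^\infty_{\rm loc}$. Then $\av{b\,Lu}\to\int k\,b_0\,LU$, the integral being defined as a limit of radial cutoffs.}

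\st{Proof.} Take a radial dyadic partition of unity $\theta_l(\xi/\delta)$, $l\ge0$. Its $l$-th member is supported in $\{|\xi|\le r\}$, where $r=2^{l+1}\delta$, and $\delta+|\xi|$ is comparable to $r$ on its support. Then
$$|L(\theta_l\,\chi\, k_\delta\, b)|\le C\,2^{-l}r^{m-j-2n}.$$
In the $l$-th term replace $u$ by $u-M(r)$ and integrate by parts. By Lemma 2.1(c), this term is at most $C2^{-l}r^{m-j}$. Only those $l$ with $r\le r_0/8$ occur. The sum is therefore $O(\delta\log(1/\delta))$ if $m>j$, and $O(1)$ if $m=j$. In case (c) each term converges after the substitution $\xi=\delta\eta$, and dominated convergence applies. \qed

\st{Lemma 3.3.} {\sl Let $N=\sum N_j(z)\,\partial/\partial\bar z_j$, where the $N_j$ are complex linear, and put $q=\sum z_jN_j$. There is a smooth function $p$ on $[0,\infty)$ such that the $(1,0)$-field
$$P=\delta^{-2}p(|z|^2/\delta^2)\,q(z)\,Z$$
has order $1$ and satisfies $\dv(k_\delta P)=\dv(k_\delta N)$.}

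\st{Proof.} By scaling we may take $\delta=1$. With $s=|z|^2$,
$$\dv(kN)=f'(s)\,q,\qquad\dv(kP)=\big(s(fp)'+(n+2)fp\big)\,q .$$
These agree if $(fp)(s)=\int_0^1t^{n+1}f'(ts)\,dt$. For $s\ge1$,
$$|(fp)^{(i)}(s)|\le C_i\int_0^1t^{n+1+i}(ts)^{-n-3/2-i}\,dt=2C_i\,s^{-n-3/2-i}.$$
Hence $|p^{(i)}(s)|\le C_i'(1+s)^{-1-i}$, and $P$ has order $1$. \qed

\medskip
This is where the tail of $k$ is needed. If $k$ had compact support and $f'\le0$, then $\int\bar q\,\dv(kP)=0$ for every smooth $(1,0)$-field $P$. But $\int\bar q\,\dv(kN)=\int f'|q|^2$, which vanishes only if $q=0$.

\st{Proof of Proposition 3.1.} Since $\chi k_\delta$ is radially nonincreasing, $u_\delta(x)$ is an average of the means of $u$ over the balls $\{|\xi|<r\}$, with weights concentrating at $r=0$. Each such mean lies between $M(r)-C(M(4r)-M(r))-cr^2$ and $M(r)$. Also $M(r)\downarrow u(x)$. Together with Lemma 2.1(a), this gives (i). Part (ii) follows from Lemma 3.2, since $DU(\eta)=\nu(x)$ for every tangent function. We prove (iii) in four steps.

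\st{Step 1. Differentiation under the integral.} Let $a\in T_x$ be real, and let $c_a(s)$ be the $\nabla$-geodesic with initial velocity $a$. Let $\xi(s)$ be the parallel transport of $\xi$ along $c_a$, and put $\sigma(s,r)=\exp_{c_a(s)}(r\xi(s))$. Define $Ea$ and $S(a,a)$ in $T_x$ by
$$\widehat{Ea}=\partial_s\sigma(0,1),\qquad\widehat{S(a,a)}=\nabla_s\partial_s\sigma(0,1).$$
They are smooth in $\xi$, and respectively linear and quadratic in $a$. From now on the arguments of $du$, $\nabla^2u$ and $\ch u$ carry hats, which we omit.

Parallel transport is unitary and the kernel is radial. Hence $u_\delta(c_a(s))=\av{u(\sigma(s,1))}$, and
$$\nabla^2u_\delta(a,a)=\av{\nabla^2u(Ea,Ea)+du(S(a,a))}.\eqno(3.1)$$
This is clear for smooth $u$, and extends to $u\in L^1_{\rm loc}$ by continuity. Next,
$$\nabla_r\partial_s\sigma=\nabla_s\partial_r\sigma+\tau(\partial_r\sigma,\partial_s\sigma),\qquad
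\nabla_r\nabla_s\partial_s\sigma=R(\partial_r\sigma,\partial_s\sigma)\partial_s\sigma+\nabla_s\nabla_r\partial_s\sigma .$$
At $r=0$ both $\partial_r\sigma$ and $\partial_s\sigma$ are parallel in $s$. Therefore
$$Ea=a+\tau(\xi,a)+O(|\xi|^2),\qquad S(a,a)=R(\xi,a)a+(\nabla_a\tau)(\xi,a)+O(|\xi|^2).$$

Write $\tau(\xi,V)=\tau(Z,V)=B+N$, with $B$ of type $(1,0)$ and $N$ of type $(0,1)$. Both are complex linear in $z$, and $N$ comes from the Nijenhuis tensor. Let $\nabla^2_{\rm s}$ denote the symmetrized hessian. Polarizing (3.1) gives
$$\ch u_\delta(V)=\av{\nabla^2_{\rm s}u(EV,\overline{EV})+du(S(V,\bar V))}.\eqno(3.2)$$
Here, up to terms of order $2$, $EV$ equals $V+B+N$ and $S(V,\bar V)$ equals
$$S_1=\tfrac12\big(R(\xi,V)\bar V+R(\xi,\bar V)V+(\nabla_V\tau)(\xi,\bar V)+(\nabla_{\bar V}\tau)(\xi,V)\big).$$

\st{Step 2. Completing the square.} A {\bf $V$-term} is an expression $\av{b\,D_i\partial_Vu}$ or $\av{b\,D_i\partial_{\bar V}u}$, where $D_i$ is a first coordinate derivative and $b$ has order $2$. These are uniformly bounded by Lemma 3.2(b). Write $\approx$ for equality up to finitely many $V$-terms and terms tending uniformly to $0$.

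Let $A,A'$ be vector-valued of order $1$, and let $F$ have order $2$. By (2.2), (2.3) and Lemma 3.2(a),
\begin{gather*}
\av{\nabla^2u(A,A')}\approx\av{D^2u(A,A')},\qquad\av{du(A)}\approx\av{Du(A)},\\
\av{\nabla_{\rm s}^2u(F,\bar V)}\approx\av{\nabla_{\rm s}^2u(F,V)}\approx\av{du(F)}\approx0 .
\end{gather*}
Also $\nabla^2_{\rm s}u(N,\bar V)=\nabla^2u(N,\bar V)+\frac12du(\tau(N,\bar V))$. So (3.2) becomes
\begin{multline*}
\ch u_\delta(V)\approx\av{\ch u(V+B)+2\re\nabla^2u(N,\bar V)}\\
+\av{D^2u(N,\bar N)+2\re D^2u(N,\bar B)+Du(Y)},\tag{3.3}
\end{multline*}
where $Y$ is the real linear vector field
$$Y=S_1+\tfrac12\big(\tau(N,\bar V)+\tau(\bar N,V)\big).$$

The term $\nabla^2u(N,\bar V)$ is not of type $(1,1)$, and its average may be of size $1/\delta$. To handle it, put $\phi=\hat{\bar V}u$. If $A$ has order $1$, then
$$\nabla^2u(A,\bar V)=\hat A\phi-\big(\nabla_{\hat A}\hat{\bar V}\big)u .$$
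By (2.2), both $\nabla_{\hat A}\hat{\bar V}$ and $\hat A-A$ have order $2$, and $\phi=\partial_{\bar V}u+O(|\xi|)Du$. Hence $\av{\nabla^2u(A,\bar V)}\approx\av{A\phi}$.

Take $P$ from Lemma 3.3. Integration by parts gives
$$\av{N\phi-P\phi}=-a_\delta\int\phi\,k_\delta\,D\chi(N-P)\,d\xi=O(\delta),$$
because $k_\delta$ and its derivatives are $O(\delta)$ on the support of $D\chi$. By (2.1),
$$\av{\nabla^2u(N,\bar V)}\approx\av{\partial\bar\partial u(P,\bar V)}.$$
Set $W=V+B+P$, which is of type $(1,0)$. Since $\gamma$ is continuous and $W-V$ has order $1$, we have $\av{\gamma(\hat W)}\to\gamma(V)$ uniformly. Completing the square in (3.3) gives
$$\ch u_\delta(V)\ \approx\ \gamma(V)+I_\delta+G_\delta,\eqno(3.4)$$
where $I_\delta=\av{\ch u(W)-\gamma(\hat W)}\ge0$ and
$$G_\delta=\av{D^2u(N,\bar N)-D^2u(P,\bar P)-2\re D^2u(P,\bar B)+2\re D^2u(N,\bar B)+Du(Y)}.$$
By Lemma 3.2(b), $G_\delta$ is uniformly bounded. This proves $\ch u_\delta(V)\ge-C$.

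\st{Step 3. The Bianchi identity.} Write $Y^{1,0}=Y'+Y''$, with $Y'$ linear in $z$ and $Y''$ linear in $\bar z$. Since $\nabla$ preserves types, $\tau$ and its covariant derivatives vanish on pairs of vectors of opposite type, and $R(Z,V)\bar V$ has type $(0,1)$. Thus
$$2Y'=\big(R(Z,\bar V)V+(\nabla_{\bar V}\tau)(Z,V)+\tau(N,\bar V)\big)^{1,0}.$$
The first Bianchi identity [KN, Thm.\ III.5.3] says that the cyclic sums of $R(A_1,A_2)A_3$ and of $\tau(\tau(A_1,A_2),A_3)+(\nabla_{A_1}\tau)(A_2,A_3)$ are equal. For the triple $(Z,V,\bar V)$ it reads
$$R(Z,V)\bar V+R(V,\bar V)Z-R(Z,\bar V)V=\tau(N,\bar V)+(\nabla_{\bar V}\tau)(Z,V).$$
Taking $(1,0)$-parts, we obtain
$$2Y'=R(V,\bar V)Z.\eqno(3.5)$$

\st{Step 4. The limit.} Fix $x$ and $V$, and take a sequence $\delta\to0$ realizing the lower limit in (iii). Passing to a subsequence, assume that $U_\delta\to U$ and that the rescaled coefficients of the $V$-terms converge in $C^\infty_{\rm loc}$.

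Suppose first that the positive measure $D^2U(V,\bar V)$ is nonzero. For every test function $0\le\theta\le1$,
$$\delta^2I_\delta\ \ge\ \delta^2\av{\theta(\xi/\delta)\big(\ch u(W)-\gamma(\hat W)\big)}\ \longrightarrow\ \int\theta\,k\,D^2U(V,\bar V).$$
So $I_\delta\to+\infty$. The other terms in (3.4) are bounded, and (iii) follows.

Otherwise $\partial_VU=\partial_{\bar V}U=0$ by Lemma 2.2, and all $V$-terms tend to $0$ by Lemma 3.2(c). The same lemma gives the limit of $G_\delta$, which we examine term by term.

\begin{itemize}
\item $D^2U(N,\bar N)\ge0$, since $N$ has type $(0,1)$ and $U$ is psh.
\item The two terms containing $P$ vanish. Indeed $P$ is a multiple of $Z$, and $\sum_jz_jU_{j\bar l}=\partial_{\bar l}(ZU)=0$.
\item By (2.4), $U$ is invariant under $z\mapsto e^{it}z$. This rotation multiplies $D^2U(N,\bar B)$ by $e^{2it}$ and $DU(Y'')$ by $e^{-2it}$. So both integrate to zero against $k$.
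\end{itemize}

Let $(R_{jl})$ be the hermitian matrix of $R(V,\bar V)$, and put $k_*(z)=\int_{|z|^2}^\infty f(s)\,ds$, so that $kz_l=-\partial_{\bar l}k_*$. We have $DU(Y)=2\re DU(Y'+Y'')$. Hence, by (3.5),
$$\lim G_\delta\ \ge\ \re\int k\sum R_{jl}z_lU_j\ =\ \int k_*\sum R_{jl}U_{j\bar l}.$$
A cutoff at radius $T$ contributes $O(1/T)$ to this integration by parts, because $k_*=O(|z|^{1-2n})$ and $DU$ is homogeneous of degree $-1$.

The matrix of measures $(U_{j\bar l})$ is positive and annihilates $V$. So (1.1) gives $\sum R_{jl}U_{j\bar l}\ge-\alpha(V)\sum U_{j\bar j}$. The same integration by parts shows that
$$\int k_*\sum U_{j\bar j}=\int k\,ZU=\tfrac12\nu(x).$$
Thus $\lim G_\delta\ge-\frac12\nu(x)\alpha(V)$. Since $I_\delta\ge0$, (iii) follows from (3.4). \qed

\head{4. Smooth Approximation on Arbitrary Almost Complex Manifolds.}

\noindent{\bf THEOREM 4.1. (Smooth Approximation with Optimal Loss).} {\sl Let $\alpha$ be a curvature bound on $(X,J,\omega)$, and let $u$ be quasi-psh with $\ddb u\ge\gamma$, $\gamma$ continuous. There are smooth functions $u_j\downarrow u$ and $\lambda_j\downarrow\nu(u,\cdot)$ on $X$ such that, on each compact set, $\ddb u_j\ge\gamma-\frac12\lambda_j\alpha-\frac1j\omega$ for all large $j$.}

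\medskip
The passage from pointwise to uniform estimates rests on a form of Mazur's lemma.

\st{Lemma 4.2.} {\sl Let $F_1,F_2,\dots$ be upper semi-continuous functions on a compact metric space $Q$. Suppose they are uniformly bounded above and $\limsup F_i\le0$ pointwise. Then for every $\eta>0$, some finite convex combination of the $F_i$ is less than $\eta$ on $Q$.}

\st{Proof.} Suppose not. The continuous functions lying above some convex combination then form a convex set disjoint from the open convex set $\{g\in C(Q):g<\eta\}$. A functional separating these sets is positive, so it can be normalized to a probability measure $\mu$. It satisfies $\int g\,d\mu\ge\eta$ for every continuous majorant $g$ of any $F_i$. Hence $\int F_i\,d\mu\ge\eta$ for all $i$, contradicting Fatou's lemma. \qed

\st{Proposition 4.3.} {\sl Let $K$ be compact and $\epsilon>0$. Let $g,\Lambda$ be continuous, with $u<g$ and $\nu<\Lambda$ on $K$. Then there are $v,\lambda\in C^\infty(X)$ such that, on $K$,
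$$u<v<g,\qquad\nu<\lambda<\Lambda,\qquad\ddb v>\gamma-\tfrac12\lambda\alpha-\epsilon\omega .$$}

\st{Proof.} Choose $\eta>0$ so small that $u\le g-2\eta$ and $\nu\le\Lambda-2\eta$ on $K$. Let $Q$ be the disjoint union of four copies of $K$ and the unit sphere bundle of $T^{1,0}X|_K$. On these five pieces define $F_\delta$ to be, respectively,
\begin{gather*}
u-u_\delta,\qquad u_\delta-g+2\eta,\qquad\nu-\lambda_\delta,\qquad\lambda_\delta-\Lambda+2\eta,\\
\gamma(V)-\tfrac12\lambda_\delta\alpha(V)-\ch u_\delta(V).
\end{gather*}
By Proposition 3.1 and Lemma 2.1(b), Lemma 4.2 applies along any sequence of small $\delta\to0$. So some combination $\sum t_iF_{\delta_i}$ is less than $\eta$. Put
$$v=\eta+\sum t_iu_{\delta_i},\qquad\lambda=\eta+\sum t_i\lambda_{\delta_i}$$
near $K$, and extend both smoothly to $X$. The first two conclusions hold, and for unit $V$,
$$\ch v(V)>\gamma(V)-\tfrac12\lambda\alpha(V)-\eta\big(1+\tfrac12|\alpha(V)|\big).$$
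For small $\eta$ this gives the third. \qed

\st{Proof of Theorem 4.1.} Exhaust $X$ by compact sets with $K_j\subset\operatorname{Int}K_{j+1}$. Choose continuous functions $g_j\downarrow u$ and $\Lambda_j\downarrow\nu$ with $g_j>u$ and $\Lambda_j>\nu$. Start with $u_0=g_1$ and $\lambda_0=\Lambda_1$.

Given $u_{j-1}>u$ and $\lambda_{j-1}>\nu$, apply Proposition 4.3 on $K_{j+1}$ with
$$g=\min(g_j,u_{j-1}),\qquad\Lambda=\min(\Lambda_j,\lambda_{j-1}),\qquad\epsilon=1/j .$$
By a partition of unity there are smooth $g',\Lambda'$ with $u<g'<g$ and $\nu<\Lambda'<\Lambda$ on $X$. Let $0\le\theta\le1$ be smooth, equal to $1$ near $K_j$, and supported in $K_{j+1}$. Put
$$u_j=\theta v+(1-\theta)g',\qquad\lambda_j=\theta\lambda+(1-\theta)\Lambda'.$$
Then $u<u_j<g$ and $\nu<\lambda_j<\Lambda$ on $X$, and the required inequality holds on $K_j$. \qed

\medskip
For integrable $J$ the next statement is in [D2] and [BK].

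\st{COROLLARY 4.4. (Compact Manifolds).} {\sl Let $X$ be compact and $\beta$ a continuous positive $(1,1)$-form. Every quasi-psh $u$ with $\beta+\ddb u\ge0$ is a decreasing limit of smooth functions $u_j$ with $\beta+\ddb u_j>0$.}

\st{Proof.} Assume $u\le0$, and let $g>u$ be continuous. Put $w=\max(u,-m)$, with $m>0$ so large that $w<g$. Near any point and for any $\epsilon>0$, there is a smooth $\phi$ with $\beta\le\ddb\phi\le\beta+\epsilon\omega$. Then $w+\phi$ is a maximum of two psh functions. It follows that $\ddb w\ge-\beta$.

For small $\eta>0$ we have $u\le(1-\eta)w<g$. The function $(1-\eta)w$ has zero Lelong numbers. Apply Proposition 4.3 to it, with $\gamma=-(1-\eta)\beta$ and small constants $\Lambda,\epsilon$. We obtain a smooth $v$ with $u<v<g$ and $\ddb v>-\beta$. Conclude by induction as above. \qed

\head{5. Strict and Global Approximation of Plurisubharmonic Functions.}

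\noindent{\bf THEOREM 5.1. (Strict and Global Approximation).} {\sl Let $u$ be psh. Let $\beta$ be continuous and positive, or let $\beta=0$ and assume {\rm(S)}.

{\rm(a)} There are smooth $u_j\downarrow u$ on $X$ with $\ddb u_j>-\beta$ on each compact set for all large $j$.

{\rm(b)} Under {\rm(E)}, one can arrange that $\ddb u_j>-\beta$ on $X$ for all $j$.}

\st{Proof.} We begin with the statement on a compact set.

\st{Claim 5.2.} {\sl Let $w$ be psh, $K$ compact, and $g$ continuous with $w<g$ on $K$. There is $v\in C^\infty(X)$ with $w<v<g$ and $\ddb v>-\beta$ on $K$.}

\medskip
Replacing $w$ by $\max(w,-m)$ for large $m$, we may assume that its Lelong numbers vanish. If $\beta>0$ on $K$, apply Proposition 4.3 with $\gamma=0$ and small constants $\Lambda,\epsilon$.

Suppose $\beta=0$ and (S) holds. A real-valued strictly psh function has zero Lelong numbers. Applying Proposition 4.3 to such a function near $K$, we get $\psi\in C^\infty(X)$ with $\ddb\psi>0$ on $K$. Add a constant so that $\psi>0$ on $K$, and then scale $\psi$ so that $w+\psi<g$ on $K$. Apply the first case with $g-\psi$ and $\ddb\psi$ in place of $g$ and $\beta$, and add $\psi$ to the result. This proves the claim.

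Part (a) follows by the induction used for Theorem 4.1.

For (b), let $\mathcal M(s,t)$ be a regularized maximum. It is smooth, convex and nondecreasing, it commutes with adding a constant to both variables, and it equals $\max(s,t)$ when $|s-t|\ge1$. In particular $\max\le\mathcal M\le\max+1$. Wherever two smooth functions satisfy $\ddb(\cdot)>-\beta$, so does their regularized maximum.

\st{Claim 5.3.} {\sl Assume {\rm(E)}. For every $h\in C(X)$ there is $\phi\in C^\infty(X)$ with $\phi>h$ and $\ddb\phi>-\beta$ on $X$.}

\medskip
By (E) we can choose open sets $\Omega_1\Subset\Omega_2\Subset\cdots$ exhausting $X$, and numbers $b_l$, such that
$$\rho<b_l-1\ \text{ on }\overline\Omega_l,\qquad\rho>b_l+1\ \text{ off }\Omega_{l+1}.$$
We construct $\phi_l\in C^\infty(X)$ satisfying both conclusions on $\overline\Omega_{l+1}$, with $\phi_{l+1}=\phi_l$ on $\Omega_l$. Their limit is then the desired $\phi$.

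Claim 5.2, applied to a large constant, gives $\phi_1$. Given $\phi_l$, choose $A>0$ so large that the psh function $w=A(\rho-b_l)$ satisfies
$$w<\phi_l-1\ \text{ on }\overline\Omega_l,\qquad w>\max(\phi_l+1,h)\ \text{ on }\overline\Omega_{l+2}\setminus\Omega_{l+1}.$$
Claim 5.2 on $\overline\Omega_{l+2}$ gives a smooth $v$ which satisfies the same two inequalities and has $\ddb v>-\beta$ on $\overline\Omega_{l+2}$. Put $\phi_{l+1}=\mathcal M(\phi_l,v)$. This function equals $\phi_l$ on $\overline\Omega_l$, and equals $v$ near $\overline\Omega_{l+2}\setminus\Omega_{l+1}$. On $\overline\Omega_{l+1}$ both of its arguments satisfy $\ddb(\cdot)>-\beta$. This proves the claim.

We finish with a truncation as in [Pl] and [HLP1]. Let $v_j\downarrow u$ be given by (a). Take $\phi$ from Claim 5.3, with $h$ equal to $v_1$ plus a continuous exhaustion. The sets $L_j=\{\phi-j\le v_1+1\}$ are then compact. Choose $m_1<m_2<\cdots$ so that $\ddb v_{m_j}>-\beta$ on $L_j$, and put
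$$u_j=\mathcal M(v_{m_j},\phi-j).$$
Off $L_j$ we have $u_j=\phi-j$, so $\ddb u_j>-\beta$ everywhere. The sequence is decreasing, and it converges pointwise to $u$. \qed

\medskip
Taking $\beta=0$ and $h$ an exhaustion in Claim 5.3 gives an almost complex analogue of a theorem of Forn\ae ss and Narasimhan [FN].

\st{COROLLARY 5.4.} {\sl $X$ is $J$-pseudoconvex if and only if it satisfies {\rm(S)} and {\rm(E)}. In particular, a real-valued upper semi-continuous strictly psh exhaustion suffices.}

\head{Appendix A. A Weakly Pseudoconvex Counterexample.}

\noindent{\bf THEOREM A.1.} {\sl There is an almost complex manifold $X$ of complex dimension $3$, with a smooth psh exhaustion, which carries a psh function $u\ge0$ with the following property. For some compact $Q\subset X$, the function $u$ is not a pointwise limit of continuous psh functions on any neighborhood of $Q$.}

\st{Proof.} As in the counterexamples of Forn\ae ss on domains, we use a thin sequence. The function
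$$\psi(t)=\sum_{l\ge1}l^{-3}\log|1-2^lt|$$
is subharmonic on $\C$, with $\psi(0)=0$ and $\psi(2^{-l})=-\infty$. Choose disjoint closed discs $D_l\not\ni0$, centered at $2^{-l}$, on which $\psi<-4$. If the integers $m_l>0$ grow fast enough, there is a real $a\in C^\infty(\C)$ which vanishes off $\bigcup D_l$ and has $a(2^{-l})=a_l:=\pi/(2m_l)$. Let $b\in C^\infty_0(\{|w|<3\})$ satisfy $b(w)=w$ for $|w|\le2$.

Let $T=\C/(\mathbb Z+i\mathbb Z)$ and $X=T\times\C\times\C$, with coordinates $(z,w,t)$. Define $J$ by declaring
$$dz,\qquad dw-a(t)b(w)\,d\bar z,\qquad dt$$
to be of type $(1,0)$. Then $t$ is $J$-holomorphic, and $J$ is standard near $\{|w|\ge3\}$. Let $\kappa$ be smooth, convex, nondecreasing, unbounded, and zero on $(-\infty,9]$. Then $|t|^2+\kappa(|w|^2)$ is a smooth psh exhaustion.

We check that
$$u=\max\big(\re w+\psi(t),\,0\big)$$
is psh. Near each point with $t\ne0$, either $J$ is standard or $u\equiv0$. So $u$ is psh on $\{t\neq0\}$. On a connected $J$-curve contained in $\{t=0\}$, the function $w$ is holomorphic, so $u$ is subharmonic. On any other connected $J$-curve the zeros of $t$ are isolated. At each of them $u$ equals its upper limit over punctured neighborhoods, because $\psi(t)$ is subharmonic and $w$ is continuous along the curve. So $u$ is subharmonic across these points.

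Put $Q=T\times\{|w|=1\}\times\{|t|\le1\}$. The maps
$$\zeta\ \longmapsto\ \big(\zeta,\ e^{a_l(\bar\zeta-\zeta)},\ 2^{-l}\big),\qquad\zeta\in\C,$$
are $J$-holomorphic and take values in $Q$. By Liouville's theorem, any psh function $v$ near $Q$ is constant along each of them. Comparing $\zeta=0$ with $\zeta=im_l$ gives $v(0,1,2^{-l})=v(0,-1,2^{-l})$. If $v$ is continuous, it follows that $v(0,1,0)=v(0,-1,0)$. But $u(0,1,0)=1$ and $u(0,-1,0)=0$. \qed

\medskip
On this manifold the psh hull of the point $(0,-1,0)$ is smaller than its hull with respect to continuous psh functions. So [HLP1, Cor.\ 4.3] also fails under weak pseudoconvexity.

\head{Appendix B. Sharpness of the Curvature Term.}

The exceptional curve, Demailly's basic example in [D2], shows that $\frac12$ cannot be replaced by any $c<\frac12$ in Theorem 4.1.

Let $X$ be the blow-up of $\C^2$ at $0$, with exceptional curve $E$. In the usual chart $E=\{w=0\}$, and the squared norm of $\C^2$ is $s=|w|^2(1+|z|^2)$. Put $\omega_0=\ddb\log(1+|z|^2)$ and $\omega=\omega_0+\ddb s$. The function $u=\frac12\log s$ satisfies $\ddb u\ge\gamma=\frac12\omega_0$, and $\nu=1$ on $E$.

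Along $E$ the tangent bundle splits holomorphically and orthogonally. For $V$ tangent to $E$ and $Z$ normal to $E$, this gives
$$\langle R(V,\bar V)Z,Z\rangle=-\omega_0(V)|Z|^2 .$$
Along $E$ the form $\ddb s$ is semipositive with kernel $TE$. By compactness, for each $\eta>0$ the form $\alpha=(1+\eta)\omega_0+A\,\ddb s$ is a curvature bound on a neighborhood of $E$ when $A$ is large.

Suppose Theorem 4.1 held on this neighborhood with $c$ in place of $\frac12$. Integrating over $E$ and letting $j\to\infty$ would give
$$0\ \ge\ \big(\tfrac12-c(1+\eta)\big)\int_E\omega_0 .$$
Since $\eta$ is arbitrary, $c\ge\frac12$.

\bigskip
\centerline{\large\bf References}
\medskip
{\small\parindent=0pt\parskip=3pt

[BK] Z. B\l ocki and S. Ko\l odziej, {\sl On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. {\bf135} (2007), 2089--2093.

[CX] Z. Chen and B. Xiao, {\sl Regularity of plurisubharmonic exhaustions and related problems}, arXiv:2612.09791.

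[D1] J.-P. Demailly, {\sl Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. {\bf15} (1982), 457--511.

[D2] J.-P. Demailly, {\sl Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, in Contributions to Complex Analysis and Analytic Geometry, Vieweg, 1994, 105--126.

[F] J. E. Forn\ae ss, {\sl Plurisubharmonic functions on smooth domains}, Math. Scand. {\bf53} (1983), 33--38.

[FN] J. E. Forn\ae ss and R. Narasimhan, {\sl The Levi problem on complex spaces with singularities}, Math. Ann. {\bf248} (1980), 47--72.

[GT] D. Gilbarg and N. S. Trudinger, {\sl Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

[HL] F. R. Harvey and H. B. Lawson, Jr., {\sl Potential theory on almost complex manifolds}, Ann. Inst. Fourier {\bf65} (2015), 171--210.

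[HLP1] F. R. Harvey, H. B. Lawson, Jr. and S. Pli\'s, {\sl Smooth approximation of plurisubharmonic functions on almost complex manifolds}, Math. Ann. {\bf366} (2016), 929--940.

[HLP2] F. R. Harvey, H. B. Lawson, Jr. and S. Pli\'s, {\sl The Richberg technique for subsolutions}, arXiv:2005.04033.

[IR] S. Ivashkovich and J.-P. Rosay, {\sl Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds}, Ann. Inst. Fourier {\bf54} (2004), 2387--2435.

[Ki] C. O. Kiselman, {\sl Tangents of plurisubharmonic functions}, in International Symposium in Memory of Hua Loo Keng, Vol. II, Springer, 1991, 157--167.

[KN] S. Kobayashi and K. Nomizu, {\sl Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

[Pa] N. Pali, {\sl Fonctions plurisousharmoniques et courants positifs de type $(1,1)$ sur une vari\'et\'e presque complexe}, Manuscripta Math. {\bf118} (2005), 311--337. Section numbers refer to arXiv:math/0402029.

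[Pl] S. Pli\'s, {\sl On regularization of $J$-plurisubharmonic functions}, C. R. Math. Acad. Sci. Paris {\bf353} (2015), 17--19.

[TWZZ] Q. Tan, H. Wang, J. Zhou and P. Zhu, {\sl On tamed almost complex four-manifolds}, arXiv:1712.02948.
\par}

\end{document}
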